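\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[Coincidence of the topologies on an ind-variety]
{On the coincidence of the two topologies on an affine ind-variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\renewcommand{\AA}{{\mathbb A}}
\renewcommand{\aa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ee}{\mathfrak e}
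\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for \name{Shafarevich}'s topology and \name{Kambayashi}'s topology on an affine ind-variety to coincide, over an arbitrary algebraically closed field. There must be no infinite ascending chain of irreducible subvarieties, and the maximal irreducible subvarieties must satisfy a bound on their order of contact. It follows that the topologies differ on every infinite-dimensional affine ind-group and on every infinite-dimensional limit of irreducible affine varieties, whatever the singularities are. This extends a theorem of \name{Stampfli}, which requires \name{Serre}'s condition $(S_2)$ and an uncountable field of characteristic zero.
\end{abstract}

\maketitle

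\setcounter{subsection}{-1}

\subsection{Introduction}
The ground field $k$ is algebraically closed. Its characteristic is arbitrary, and so is its cardinality unless we say otherwise.

An affine ind-variety $X = \varinjlim X_n$ is the union of a sequence
\[
	X_1 \hookrightarrow X_2 \hookrightarrow X_3 \hookrightarrow \ldots
\]
of affine varieties, each closed in the next. The notion goes back to \name{Shafarevich} \cite{Sh66, Sh81}, who used it to study groups like the automorphism group of $\AA^n$. He called a subset of $X$ closed if it meets each $X_n$ in a closed set. This defines the \emph{ind-topology}. \name{Kambayashi} \cite{Ka96, Ka03} started instead from the ring $\OO(X) = \varprojlim \OO(X_n)$ and took as closed sets the zero sets of subsets of $\OO(X)$. This defines the coarser \emph{Zariski topology}. To ask whether the topologies coincide is thus to ask whether every ind-closed set is given by global equations.

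For $\AA^\infty = \varinjlim \AA^n$ the answer is no, see \cite[Exercise~4.1.E]{Ku02}. The general question was taken up by \name{Stampfli} \cite{St12}. For $k$ uncountable of characteristic zero, he proved that the topologies differ if there is a point $x$ such that $\dim_x X_n \to \infty$ and $\OO_{X_n,x}$ satisfies $(S_2)$, e.g.\ is normal or Cohen-Macaulay, for infinitely many $n$ \cite[Proposition~1]{St12}. He also proved that they coincide if the filtration is locally stationary \cite[Proposition~7]{St12}. We are not aware of stronger results in the literature. Here we answer the question for all affine ind-varieties.

After fixing the notation in Section~\ref{def.sec}, we show in Section~\ref{chain.sec} that no assumption on the singularities or on the field is needed for the first of these results. A \emph{subvariety} of $X$ is a closed subset of some $X_n$, and a \emph{chain} is an infinite sequence $Z_1 \subsetneq Z_2 \subsetneq \ldots$ of irreducible subvarieties.

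\begin{mainthm}\label{A.thm}
If an affine ind-variety contains a chain $Z_1 \subsetneq Z_2 \subsetneq \ldots\,$, then the two topologies differ. More precisely, there is an ind-closed subset of dimension one whose Zariski closure contains every $Z_i$.
\end{mainthm}

\name{Stampfli}'s hypotheses force the existence of a chain (Corollary~\ref{equi.cor}). If there is no chain, then $X$ is the union of its maximal irreducible subvarieties, which we call \emph{algebraic components}. The answer then depends on how these components touch each other. For subvarieties $W, T$ with vanishing ideals $I(W), I(T)$ and for $f \in \OO(X)$, we define the \emph{order of contact}
\[
	\nu_f(W,T) := \inf \{\, N \geq 0 \mid f^N \in (f^{N+1}) + I(W) + I(T) \,\}
	\in \{0, 1, \ldots, \infty\} .
\]
It is the least $N$ such that $f^N$ is zero on the scheme $W \cap T$ near the zeros of $f$. Our main result is proved in Section~\ref{contact.sec}.

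\begin{mainthm}\label{B.thm}
The ind-topology and the Zariski topology on an affine ind-variety $X$ coincide if and only if the following two conditions hold.
\begin{itemize}
\item[(C1)] $X$ contains no chain.
\item[(C2)] Let $K_1, K_2, \ldots$ be any infinite sequence of distinct algebraic components, and let $Z$ be the ind-closure of the union of those $K_j$ that are curves. Then for every subvariety $W$ and every $f \in \OO(X)$ vanishing on $W \cap Z$ there is an $m$ such that
\[
	\sup_{l \geq m} \ \nu_f(W, K_m \cup \ldots \cup K_l) < \infty .
\]
\end{itemize}
\end{mainthm}

For an affine ind-group $G = \varinjlim G_n$ this means that the topologies coincide exactly when $\dim G_n$ is bounded (Corollary~\ref{group.cor}). In Section~\ref{filt.sec} we express the criterion through the filtration. Put $X_{m,l} := \overline{X_l \setminus X_m}$ for $l \geq m$.

\begin{maincor}\label{C.cor}
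Assume that only finitely many algebraic components of $X$ are curves. Then the two topologies coincide if and only if for every $n$ and every $f \in \OO(X)$ there is an $m$ with $\sup_{l \geq m} \nu_f(X_n, X_{m,l}) < \infty$.
\end{maincor}

For seminormal filtrations the criterion becomes set-theoretic.

\begin{maincor}\label{D.cor}
Let $k$ be uncountable and let $X_n$ be seminormal for infinitely many $n$. Then the two topologies coincide if and only if for every $n$ there is an $m$ such that $X_n \cap X_{m,l}$ is finite for all $l \geq m$.
\end{maincor}

These corollaries are contained in Propositions~\ref{filt.prop} and~\ref{semi.prop}. We also remove the condition $(S_2)$ from \cite[Corollary~6]{St12}, see Corollary~\ref{bounded.cor}. The paper ends with three examples which show that none of the hypotheses of Corollaries~\ref{C.cor} and~\ref{D.cor} can be omitted. In particular, the special role of curves in (C2) is not an artefact of the proof.

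\subsection{Definitions and notation}\label{def.sec}
We refer to \cite{FK18} for the general theory of ind-varieties. Varieties are reduced and may be reducible or empty. Points are closed points, and a \emph{curve} is an irreducible variety of dimension one. Throughout, $X = \varinjlim X_n$ is an affine ind-variety. The ring $\OO(X)$ and the two topologies do not change if $(X_n)$ is replaced by an \emph{equivalent} filtration, that is, by an increasing sequence of subvarieties such that each $X_n$ lies in one of them. The dimension of an ind-closed set $Y$ is $\sup_n \dim (Y \cap X_n)$.

For $M \subseteq X$ let $I(M) \subseteq \OO(X)$ be the ideal of functions vanishing on $M$, and let $\mm_p := I(\{p\})$. For a subvariety $W$ we have $\OO(W) = \OO(X)/I(W)$, since all maps $\OO(X_{n+1}) \to \OO(X_n)$ are surjective. We write $V_W(f_1, \ldots, f_r)$ for the set of common zeros of $f_1, \ldots, f_r$ in $W$, and $\hO_{W,p}$ for the completed local ring at $p \in W$. The \emph{scheme} $W \cap T$ is the spectrum of $\OO(X)/(I(W) + I(T))$.

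An algebraic component of $X$ is an irreducible component of each $X_n$ that contains it. So each $X_n$ contains finitely many algebraic components, and there are countably many in all. If $X$ has no chain, then every subvariety lies in a finite union of algebraic components.

The number $\nu_f(W,T)$ does not decrease if $W$ or $T$ is enlarged. Membership in an ideal of $\OO(W)$ can be tested in the local rings $\OO_{W,p}$. There $f$ is a unit if $f(p) \neq 0$, and every element $1 - af$ is a unit if $f(p) = 0$. Hence
\begin{equation}\label{local.eq}
	\nu_f(W,T) \leq N \quad \Longleftrightarrow \quad
	f^N \in I(T)\OO_{W,p} \ \textrm{ for all } p \in V_W(f) .
\end{equation}

\begin{rem}\label{infinite.rem}
Suppose that $W \cap T$ contains an irreducible subvariety $D$ on which $f$ has a zero but does not vanish identically. Then $\nu_f(W,T) = \infty$, because $f$ is a non-zero non-unit of the domain $\OO(D)$.
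\end{rem}

\begin{defn}
Let $K$ be an irreducible subvariety and $p \in K$. A sequence $H_1, H_2, \ldots$ of subvarieties of $K$ is \emph{formally dense in $K$ at $p$} if
\[
	\bigcap_{i} I(H_i) \hO_{K,p} = 0 .
\]
\end{defn}

The constant sequence $K, K, \ldots$ is a trivial example. We will use two classical facts on completions.
\begin{itemize}
\item If $K$ is an irreducible variety of dimension $d$, then $\hO_{K,p}$ is reduced and its quotient by any minimal prime has dimension $d$ \cite[Scholie~7.8.3]{Gr65}.
\item (\name{Chevalley}'s Lemma \cite{Ch43}.) Let $\aa_1 \supseteq \aa_2 \supseteq \ldots$ be ideals with intersection zero in a complete Noetherian local ring $(B, \mm)$. Then for every $r$ there is an $s$ with $\aa_s \subseteq \mm^r$.
\end{itemize}

\subsection{Chains in affine ind-varieties}\label{chain.sec}

The following proposition implies Theorem~\ref{A.thm}, since a set of dimension one cannot contain $Z_3$.

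\begin{prop}\label{chain.prop}
Let $Z_1 \subsetneq Z_2 \subsetneq \ldots$ be a chain in $X$ and let $x \in Z_1$. Then there is a countable union $Y$ of curves through $x$ such that
\begin{enumerate}
\item[i)] $Y$ is ind-closed and of dimension one,
\item[ii)] every $\varphi \in \OO(X)$ that vanishes on $Y$ vanishes on all $Z_i$.
\end{enumerate}
\end{prop}

We need three lemmata, which will serve in the next section as well. The first two produce formally dense sequences.

\begin{lem}\label{lines.lem}
Let $K$ be an irreducible subvariety, $p \in K$, and let $t_1, \ldots, t_e \in \OO(K)$ be part of a system of parameters of $\OO_{K,p}$, where $e \geq 1$. Let $t = (t_1, \ldots, t_e) \colon K \to \AA^e$, and let $L_1, L_2, \ldots$ be lines through $0$ whose union is dense in $\AA^e$. Then the sequence $(t^{-1}(L_i))$ is formally dense in $K$ at $p$.
\end{lem}

\begin{proof}
Let $d = \dim K$ and extend the given functions to a system of parameters $t_1, \ldots, t_d$. Let $B$ be the quotient of $\hO_{K,p}$ by a minimal prime. As $\hO_{K,p}$ is reduced, it suffices to show that $\bigcap_i I(t^{-1}(L_i)) B = 0$. The homomorphism
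\[
	P := k[[u_1, \ldots, u_d]] \longrightarrow B , \quad u_j \longmapsto t_j ,
\]
is finite, because $B$ is complete and $\dim_k B/(t_1, \ldots, t_d) < \infty$. It is injective, because $\dim B = d$.

Assume that $0 \neq \varphi \in \bigcap_i I(t^{-1}(L_i)) B$. Since $B$ is a domain, the constant term of an integral equation of least degree for $\varphi$ over $P$ is a non-zero element $\psi \in P \cap \varphi B$. Let $\pp_i \subseteq P$ be the prime ideal generated by the linear forms in $u_1, \ldots, u_e$ that vanish on $L_i$, and let $\mathfrak P_i \subseteq B$ be a prime lying over it. The same forms in $t_1, \ldots, t_e$ define the set $t^{-1}(L_i)$. By the Nullstellensatz, $I(t^{-1}(L_i))B \subseteq \mathfrak P_i$, and so $\psi \in \mathfrak P_i \cap P = \pp_i$ for all $i$. Thus every homogeneous component of $\psi$ vanishes on the dense subset $\bigcup_i L_i \times \AA^{d-e}$ of $\AA^d$. This contradicts $\psi \neq 0$.
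\end{proof}

\begin{lem}\label{avoid.lem}
Let $K$ be an irreducible subvariety of dimension $d \geq 2$, let $D \subsetneq K$ be closed and let $p \in D$.
\begin{enumerate}
\item[i)] If $\dim D \leq d-2$, then there is a formally dense sequence $(H_i)$ in $K$ at $p$ such that each $H_i$ is a finite union of curves through $p$ and $H_i \cap D = \{p\}$.
\item[ii)] If $h \in \OO(K)$ and $h(p) = 0$, then there is a formally dense sequence $(H_i)$ in $K$ at $p$ such that $h$ vanishes on each $H_i \cap D$.
\end{enumerate}
\end{lem}

\begin{proof}
i) By prime avoidance we can successively choose $t_1, \ldots, t_d \in \OO(K)$, all vanishing at $p$, such that $t_j$ does not vanish identically on any irreducible component $\neq \{p\}$ of $V_K(t_1, \ldots, t_{j-1})$ or of $V_D(t_1, \ldots, t_{j-1})$. Let $t \colon K \to \AA^d$ be the resulting morphism. Then $t^{-1}(0)$ is finite, so the $t_j$ are a system of parameters at $p$. Moreover $t^{-1}(0) \cap D = \{p\}$, as $d > \dim D$.

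The closure of the cone $k \cdot t(D)$ has dimension at most $d-1$. Choose a countable dense subset of its complement in $\AA^d$, and let $L_1, L_2, \ldots$ be the lines spanned by its elements. Then $t^{-1}(L_i) \cap D = \{p\}$. Let $H_i$ be the union of the irreducible components of $t^{-1}(L_i)$ through $p$. These are curves, since $t^{-1}(L_i)$ is defined by $d-1$ members of a system of parameters at $p$. The sets $H_i$ and $t^{-1}(L_i)$ agree near $p$, so Lemma~\ref{lines.lem} applies.

ii) If $h = 0$, take $H_i = K$. Otherwise let $D'$ be the union of those irreducible components of $D$ on which $h$ is not identically zero. An irreducible component of $V_K(h)$ has dimension $d - 1 \geq 1$. It is not contained in $D' \cup \{p\}$, for otherwise it would be a component of $D'$. So there is a $g \in \OO(K)$ that vanishes on $D' \cup \{p\}$ but on no component of $V_K(h)$. Then $h, g$ are part of a system of parameters at $p$. Choose distinct $c_1, c_2, \ldots \in k^\ast$. By Lemma~\ref{lines.lem}, the sets $H_i := V_K(g - c_i h)$ are formally dense at $p$. On $H_i \cap D'$ we have $h = g/c_i = 0$, and on $D \setminus D'$ we have $h = 0$ by the definition of $D'$.
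\end{proof}

\begin{lem}\label{approx.lem}
Let $T$ be a subvariety and $p \in T$. For each irreducible component $K$ of $T$ through $p$, let a formally dense sequence in $K$ at $p$ be given. Then for every $r$ there is a finite union $H$ of members of these sequences with
\[
	I(H) \subseteq I(T) + \mm_p^r .
\]
\end{lem}

\begin{proof}
Let $H^{(s)}$ be the union of the first $s$ members of each sequence. The map $\OO_{T,p} \to \prod_K \OO_{K,p}$ of finite $\OO_{T,p}$-modules is injective, and it remains so after completion. Hence the decreasing ideals $I(H^{(s)}) \hO_{T,p}$ have intersection zero. By \name{Chevalley}'s Lemma, $I(H^{(s)})$ maps to zero in $\hO_{T,p}/\mm_p^r \hO_{T,p} = \OO(X)/(I(T) + \mm_p^r)$ for large $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain.prop}]
Choose $n_0$ with $x \in X_{n_0}$. We construct $n_0 < n_1 < \ldots$ and finite unions $H_i \subseteq X_{n_i}$ of curves through $x$ such that
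\[
	H_i \cap X_{n_{i-1}} = \{x\} \quad \textrm{and} \quad
	I(H_i) \subseteq I(Z_i) + \mm_x^i \qquad \textrm{for all } i \geq 1 .
\]
Given $n_{i-1}$, take $j \geq i$ with $\dim Z_j \geq \dim X_{n_{i-1}} + 2$. Apply Lemma~\ref{avoid.lem}~i) to $K = Z_j$ and $D = Z_j \cap X_{n_{i-1}}$, and then Lemma~\ref{approx.lem} to $T = Z_j$ and $r = i$. As $I(Z_j) \subseteq I(Z_i)$, this yields $H_i$, and we take $n_i$ large enough.

Let $Y := \bigcup_i H_i$. Then $Y \cap X_{n_i} = H_1 \cup \ldots \cup H_i$ for $i \geq 1$, which proves i). If $\varphi$ vanishes on $Y$, then $\varphi|_{Z_s} \in \mm_x^i \OO(Z_s)$ for all $i \geq s$. By \name{Krull}'s Intersection Theorem in the domain $\OO(Z_s)$, we get $\varphi|_{Z_s} = 0$.
\end{proof}

\begin{cor}\label{equi.cor}
Let $x \in X$, and let $\delta_n$ be the least dimension of an irreducible component of $X_n$ through $x$. If $\delta_n$ is unbounded, then the two topologies differ.
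\end{cor}

\begin{proof}
An irreducible subvariety $Z$ through $x$ lies in some $X_n$ with $\delta_n > \dim Z$, and hence it is properly contained in a component of $X_n$. So there is a chain.
\end{proof}

If $\OO_{X_n,x}$ satisfies $(S_2)$, then it is equidimensional \cite[Corollaire~5.10.9]{Gr65}, that is, $\delta_n = \dim_x X_n$. Thus Corollary~\ref{equi.cor} contains \cite[Proposition~1]{St12}. The condition $\dim_x X_n \to \infty$ alone is not enough, see Example~\ref{simplicial.exa}.

\subsection{Coincidence via the order of contact}\label{contact.sec}

The two propositions of this section together form Theorem~\ref{B.thm}.

\begin{prop}\label{necessary.prop}
If the two topologies on $X$ coincide, then \textup{(C1)} and \textup{(C2)} hold.
\end{prop}

From \cite[Exercise~4.1.E]{Ku02} and \cite{St12} we borrow the idea of defining an ind-closed set by functions $f_i$, each of which restricts to a power of its predecessor. In \cite{St12} the exponent is $2$, and $(S_2)$ is used to make the hypersurfaces $f_i = 0$ reduced at a point. We allow arbitrary exponents and use Lemma~\ref{approx.lem} in place of reducedness.

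\begin{proof}
Condition (C1) holds by Theorem~\ref{A.thm}. Assume that (C2) fails for $(K_j)$, $Z$, $W$ and $f$. Choose $n_0$ with $W \subseteq X_{n_0}$ and put $f_0 := f$. For $i \geq 1$ we construct $n_i > n_{i-1}$, a function $f_i \in \OO(X)$ and a subvariety $H_i$ such that
\begin{enumerate}
\item[a)] on $X_{n_{i-1}}$, the function $f_i$ is a positive power of $f_{i-1}$,
\item[b)] $H_i \subseteq Z \cup V_{X_{n_i}}(f_i)$,
\item[c)] $f^i \notin I(W) + I(H_i)$.
\end{enumerate}
Write $X' := X_{n_{i-1}}$ and $h := f_{i-1}$. Only finitely many $K_j$ lie in $X'$. Since (C2) fails, there is a finite union $T$ of some $K_j$, none of them contained in $X'$, with $\nu_f(W,T) > i$. By \eqref{local.eq} there is a point $p \in V_W(f)$ with $f^i \notin I(T)\OO_{W,p}$. Then $p \in T$, and by \name{Krull}'s Intersection Theorem there is an $r$ with
\[
	f^i \notin I(W) + I(T) + \mm_p^r .
\]
Note that $h(p) = 0$, since $h|_W$ is a positive power of $f|_W$.

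Let $K$ be a component of $T$ through $p$. As $p \in X'$ and $K \not\subseteq X'$, we have $\dim K \geq 1$. If $K$ is a curve, then $K \subseteq Z$, and we equip $K$ with the constant sequence. Otherwise we equip it with the sequence given by Lemma~\ref{avoid.lem}~ii) for $D = K \cap X'$ and $h$. Lemma~\ref{approx.lem} now gives a subvariety $H_i$ with $I(H_i) \subseteq I(T) + \mm_p^r$, so that c) holds. By construction $H_i = C \cup H'$ with subvarieties $C$ and $H'$ such that $C \subseteq Z$ and $h$ vanishes on $H' \cap X'$. By the Nullstellensatz, $h^e \in I(H') + I(X')$ for some $e \geq 1$. Choose $f_i \in I(H')$ with $f_i = h^e$ on $X'$, and $n_i > n_{i-1}$ with $H' \subseteq X_{n_i}$. Then a) and b) hold.

By a), the set $F := \bigcup_i V_{X_{n_i}}(f_i)$ satisfies $F \cap X_{n_i} = V_{X_{n_i}}(f_i)$ for all $i \geq 0$. So $Y := Z \cup F$ is ind-closed, and $f$ vanishes on $Y \cap W$. By hypothesis $Y$ is Zariski closed, whence the ideal $I(Y)\OO(W)$ has zero set $Y \cap W$. Therefore $f^i \in I(W) + I(Y)$ for some $i \geq 1$. As $H_i \subseteq Y$ by b), this contradicts c).
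\end{proof}

\begin{prop}\label{sufficient.prop}
If \textup{(C1)} and \textup{(C2)} hold, then the two topologies on $X$ coincide.
\end{prop}

Let us describe the idea. If $Y$ is ind-closed and $g \in \OO(X_n)$ vanishes on $Y \cap X_n$, then some power of $g$ extends to a function on $X_l$ that vanishes on $Y \cap X_l$. The difficulty is that the exponent may grow with $l$, and that the extensions have to be compatible. We first pass to germs of functions along $Y$. There (C2) provides many germs that can be extended \emph{by zero} to all remote components at once, apart from the curves not contained in $Y$. These curves are treated one by one. Finally we return from germs to functions.

\begin{proof}[Proof of Proposition~\ref{sufficient.prop}]
If there are only finitely many algebraic components, then $X$ is a variety by (C1), and there is nothing to prove. Otherwise let $K_1, K_2, \ldots$ be the list of all algebraic components. By (C1) we may pass to the equivalent filtration $X_n = K_1 \cup \ldots \cup K_n$. Fix an ind-closed set $Y$ and put
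\[
	J := \{\, j \mid \dim K_j \neq 1 \textrm{ or } K_j \subseteq Y \,\} , \qquad
	T_{m,l} := \bigcup_{j \in J, \ m < j \leq l} K_j \quad (l \geq m) .
\]

For a subvariety $W$, let $R(W)$ be the localization of $\OO(W)$ with respect to the functions that have no zero on $W \cap Y$. This is the zero ring if $W \cap Y = \varnothing$. An ideal of $\OO(W)$ without a zero on the closed set $W \cap Y$ contains a function equal to $1$ on $W \cap Y$. So the maximal ideals of $R(W)$ correspond to the points $p \in W \cap Y$, and the local rings at them are the $\OO_{W,p}$. Let
\[
	\nn(W) := I(W \cap Y) R(W)
\]
be the ideal of elements vanishing at all these points.

If $W' \subseteq W$, then $R(W)/I(W')R(W)$ is a localization of $\OO(W')$ whose maximal ideals are the points of $W' \cap Y$. Hence it equals $R(W')$. In particular, the restriction $R(W) \to R(W')$ is surjective. Tensoring the exact sequence
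\[
	0 \to \OO(W \cup T) \to \OO(W) \times \OO(T) \to \OO(X)/(I(W) + I(T)) \to 0
\]
with $R(W \cup T)$, we obtain the usual gluing rule: an element of $R(W)$ and an element of $R(T)$ glue to a (unique) element of $R(W \cup T)$ if and only if they have the same image in
\[
	R(W)/I(T)R(W) = R(T)/I(W)R(T) .
\]

\smallskip
\emph{Step 1. For every subvariety $W$ there is an $N \geq 1$ such that, for all sufficiently large $m$ and all $l \geq m$,}
\[
	\nn(W)^N \subseteq I(T_{m,l}) R(W) .
\]
If $J$ is finite, then $T_{m,l} = \varnothing$ for large $m$ and the claim is trivial. Otherwise we apply (C2) to the sequence $(K_j)_{j \in J}$. The curves in this sequence lie in $Y$, so $Z \subseteq Y$. Let $f \in I(W \cap Y)$. By (C2) and \eqref{local.eq} there is an $e$ such that $f^e \in I(T_{m,l})\OO_{W,p}$ for all large $m$, all $l \geq m$ and all $p \in W \cap Y$. This means that $f^e \in I(T_{m,l})R(W)$. The claim follows, since $\nn(W)$ is generated by finitely many such $f$.

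\smallskip
\emph{Step 2. For $r \geq 1$ let}
\[
	\cc_r := \nn(X_r) \cap \bigcap_{l \geq r} I(T_{r,l}) R(X_r) .
\]
\emph{Then every $g \in \cc_r$ is the restriction of some $g' \in \cc_{r+1}$.}

Put $K := K_{r+1}$ and $W_l := X_r \cup T_{r,l}$ for $l \geq r+1$. By the gluing rule there is a unique $g_l \in R(W_l)$ that restricts to $g$ on $X_r$ and to $0$ on $T_{r,l}$. The $g_l$ are compatible under restriction, and $g_l \in \nn(W_l)$.

Assume first that $r + 1 \in J$. Then $W_l = X_{r+1} \cup T_{r+1,l}$, and we put $g' := g_{r+1} \in \nn(X_{r+1})$. The element $g_l$ restricts to $g'$ on $X_{r+1}$ and to $0$ on $T_{r+1,l}$. Hence $g' \in I(T_{r+1,l})R(X_{r+1})$ for all $l$, as required.

Assume now that $r+1 \notin J$. Then $K$ is a curve, $K \cap Y$ is finite and $T_{r,l} = T_{r+1,l}$. Consider the decreasing ideals $\bb_l := I(W_l) R(K)$. Take $N$ and $m > r$ as in Step~1 for $W = K$. For $l \geq m$ we have $W_l = W_m \cup T_{m,l}$, and therefore
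\[
	\bb_l \supseteq I(W_m) \, I(K \cap Y)^N R(K) .
\]
The ideal on the right has finite colength, because the curve $K$ lies neither in $W_m$ nor in $Y$. So there is an $s$ with $\bb_l = \bb_s$ for all $l \geq s$. By the Chinese Remainder Theorem, there is a $u \in R(K)$ that has the same image as $g_s$ in $R(K)/\bb_s$ and vanishes on the finite set $(K \cap Y) \setminus W_s$. Then $u \in \nn(K)$. For $l \geq s$, the elements $g_l$ and $u$ have the same image in $R(K)/\bb_l = R(K)/\bb_s$. Thus they glue to an element of
\[
	R(W_l \cup K) = R(X_{r+1} \cup T_{r+1,l}) .
\]
This element restricts to $0$ on $T_{r+1,l}$. Its restriction $g'$ to $X_{r+1} = X_r \cup K$ is obtained by gluing $g$ and $u$, so it is independent of $l$ and lies in $\nn(X_{r+1})$. Hence $g' \in \cc_{r+1}$.

\smallskip
\emph{Step 3. The image $\ee_n$ of $\varprojlim \nn(X_l)$ in $R(X_n)$ is an ideal that contains a power of $\nn(X_n)$.}

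It is an ideal because $\varprojlim R(X_l) \to R(X_n)$ is surjective. We apply Step~1 twice. For $W = X_n$ we get $N$ and $m \geq n$, and then for $W = X_m$ we get $N'$ and $m' \geq m$. Since $T_{m,l} = T_{m,m'} \cup T_{m',l}$ for $l \geq m'$, we have
\[
	I(T_{m,m'}) \, \nn(X_m)^{N'} \subseteq \cc_m .
\]
By Step~2, every element of $\cc_m$ comes from $\varprojlim \nn(X_l)$. Restricting to $X_n$, we obtain
\[
	\ee_n \supseteq I(T_{m,m'}) \, I(X_m \cap Y)^{N'} R(X_n)
	\supseteq I(X_m \cap Y)^{N'} \, \nn(X_n)^N .
\]
The ideal $I(X_m \cap Y)\OO(X_n)$ has zero set $X_n \cap Y$, so it contains a power of $I(X_n \cap Y)\OO(X_n)$. This proves the claim.

\smallskip
\emph{Step 4. The set $Y$ is Zariski closed.}

Let $\aa_n \subseteq \OO(X_n)$ be the preimage of $\ee_n$. Then $\aa_n R(X_n) = \ee_n$. By Step~3 and the inclusion $\ee_n \subseteq \nn(X_n)$, the zero set of $\aa_n$ is $X_n \cap Y$. Let $\aa'_n$ be the image of $\aa_{n+1}$ in $\OO(X_n)$. Its zero set is also $X_n \cap Y$, and $\aa'_n R(X_n) = \ee_n$, as $\ee_{n+1}$ maps onto $\ee_n$ by definition. Hence $\aa_n$ and $\aa'_n$ generate the same ideal of $\OO_{X_n,p}$ for $p \in Y$, and both generate the unit ideal for $p \notin Y$. So $\aa'_n = \aa_n$. It follows that the ideal $\varprojlim \aa_n \subseteq \OO(X)$ maps onto every $\aa_n$, and therefore its zero set is $Y$.
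\end{proof}

\begin{cor}\label{group.cor}
The two topologies on an affine ind-group $G = \varinjlim G_n$ coincide if and only if $\dim G_n$ is bounded.
\end{cor}

\begin{proof}
Each of the two conditions excludes chains. So it is enough to show that both hold if $G$ has no chain. In this case a standard argument applies. Let $H$ be an algebraic component through the identity $e$. If $D$ is an irreducible subvariety through $e$, then $\overline{HD}$ is an irreducible subvariety containing $H$, so $HD \subseteq H$. Thus $H$ is a subgroup that contains every such $D$, and the algebraic components of $G$ are the cosets $gH$. Hence $\dim G_n \leq \dim H$ for all $n$. Moreover, a subvariety meets only finitely many cosets, so (C2) holds.
\end{proof}

\begin{exa}\label{simplicial.exa}
Let $\Delta$ be a simplicial complex with vertices $1, 2, 3, \ldots\,$. Let $X \subseteq \AA^\infty$ be the set of vectors whose support is a face of $\Delta$, filtered by $X_n = X \cap \AA^n$. We claim that \emph{the two topologies coincide if and only if each vertex lies in only finitely many faces}.

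If this condition holds, then there is no chain, and the algebraic components are the coordinate subspaces of the maximal faces. The coordinates $x_1, \ldots, x_n$ vanish on all but finitely many of them. So for $W \subseteq X_n$ and large $m$, the orders of contact in (C2) are at most $1$. Conversely, let a vertex $v$ lie in infinitely many faces. If (C1) holds, then the $v$-th axis $W$ lies in infinitely many algebraic components, all of dimension at least two. By Remark~\ref{infinite.rem}, (C2) fails for $f = x_v$.

For a disjoint union of simplices of increasing size, the topologies coincide although $\dim_0 X_n \to \infty$. For the graph with edges $\{1, j\}$, $j \geq 2$, they differ although $\dim X = 2$.
\end{exa}

\begin{exa}
Let $X_n = L_1 \cup \ldots \cup L_n$, where $L_1, L_2, \ldots$ are distinct lines through $0 \in \AA^2$, and let $f$ be a linear form that is non-zero on $L_1$. The set $\bigcup_{j \geq 2} L_j$ is ind-closed, and $\nu_f(L_1, L_m \cup \ldots \cup L_l) = l - m + 1$ for $l \geq m \geq 2$. So the topologies differ. But for the ind-topologies, $X$ is homeomorphic to the union of the axes of $\AA^\infty$, where they coincide by Example~\ref{simplicial.exa}. Thus no criterion in terms of the ind-topological space alone can hold in general.
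\end{exa}

\subsection{Coincidence via the filtration}\label{filt.sec}

Recall that $X_{m,l} = \overline{X_l \setminus X_m}$. This is the union of the irreducible components of $X_l$ that are not contained in $X_m$. It grows with $l$ and shrinks as $m$ grows. The next proposition implies Corollary~\ref{C.cor}.

\begin{prop}\label{filt.prop}
Consider the condition
\begin{itemize}
\item[$(\ast)$] for every $n$ and every $f \in \OO(X)$ there is an $m$ with $\sup_{l \geq m} \nu_f(X_n, X_{m,l}) < \infty$.
\end{itemize}
It implies that the two topologies coincide. The converse holds if only finitely many algebraic components are curves.
\end{prop}

\begin{proof}
Assume $(\ast)$. An irreducible subvariety that is not contained in $X_m$ lies in $X_{m,l}$ for all large $l$. This applies to all but finitely many algebraic components, and (C2) follows. Suppose that $(Z_i)$ is a chain. Choose $n$ with $Z_2 \subseteq X_n$ and a function $f$ that has a zero on $Z_2$ but does not vanish on $Z_2$. For every $m$, some $Z_i$ with $i \geq 2$ is not contained in $X_m$. So $Z_2 \subseteq X_{m,l}$ for large $l$, and Remark~\ref{infinite.rem} contradicts $(\ast)$. Thus (C1) holds.

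Conversely, assume (C1) and (C2), and that finitely many algebraic components are curves. We may suppose that $X$ is not a variety. Then the other algebraic components form an infinite sequence $K_1, K_2, \ldots\,$, for which $Z = \varnothing$. Given $n$ and $f$, there is a $j$ such that $\sup_{s \geq j} \nu_f(X_n, K_j \cup \ldots \cup K_s) < \infty$. Choose $m$ such that $X_m$ contains $K_1, \ldots, K_j$ and all algebraic components that are curves. Then every $X_{m,l}$ lies in some $K_j \cup \ldots \cup K_s$, and $(\ast)$ follows.
\end{proof}

\begin{rem}
If each point of $X$ has an open neighbourhood contained in some $X_m$, then by quasi-compactness each $X_n$ is disjoint from $X_{m,l}$ for large $m$ and all $l \geq m$. So $(\ast)$ holds with order of contact zero, and we recover \cite[Proposition~7]{St12}.
\end{rem}

Under the additional assumptions that $k$ is uncountable of characteristic zero and that infinitely many $X_n$ satisfy $(S_2)$, the following is \cite[Corollary~6]{St12}. We denote by $X_n(x)$ the connected component of $x$ in $X_n$.

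\begin{cor}\label{bounded.cor}
Assume that for each $x \in X$ the number of irreducible components of $X_n(x)$ is bounded in $n$. Then the following are equivalent:
\begin{enumerate}
\item[i)] The two topologies coincide.
\item[ii)] For each $x$, the sequence $\dim_x X_n$ is bounded.
\item[iii)] For each $x$, the sequence $X_n(x)$ is eventually constant.
\end{enumerate}
\end{cor}

\begin{proof}
Each of i) and ii) excludes chains. The ind-variety $\varinjlim X_n(x)$ is then the union of its algebraic components. Any finite number of them are irreducible components of a common $X_n(x)$, so there are only finitely many. This gives iii). Conversely, iii) clearly implies ii). It also implies that $X_n \cap X_{m,l} = \varnothing$ for $m$ large with respect to $n$, whence $(\ast)$ and i).
\end{proof}

Our last proposition implies Corollary~\ref{D.cor}. Following \name{Swan} \cite{Sw80}, a reduced ring $A$ is \emph{seminormal} if for all $u, v \in A$ with $u^3 = v^2$ there is a $w \in A$ with $w^2 = u$ and $w^3 = v$. Normal rings are seminormal.

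\begin{prop}\label{semi.prop}
Consider the condition
\begin{itemize}
\item[$(\ast\ast)$] for every $n$ there is an $m$ such that $X_n \cap X_{m,l}$ is finite for all $l \geq m$.
\end{itemize}
\begin{enumerate}
\item[i)] If $k$ is uncountable and the two topologies coincide, then $(\ast\ast)$ holds.
\item[ii)] If infinitely many $X_n$ are seminormal and $(\ast\ast)$ holds, then the two topologies coincide.
\end{enumerate}
\end{prop}

\begin{proof}
i) We claim that only finitely many algebraic components meet $X_n$ in an infinite set. Otherwise there are distinct algebraic components $K_1, K_2, \ldots$ not contained in $X_n$, and curves $D_j \subseteq K_j \cap X_n$. In particular $\dim K_j \geq 2$. Among finitely many generators of $\OO(X_n)$ there is one, say $g$, that is non-constant on infinitely many $D_j$. Passing to a subsequence, we may assume that it is non-constant on all of them. Each $g(D_j)$ is cofinite in $k$, and $k$ is uncountable, so there is a $c \in \bigcap_j g(D_j)$. Let $f \in \OO(X)$ extend $g - c$. Then $\nu_f(X_n, K_j) = \infty$ for all $j$ by Remark~\ref{infinite.rem}, contrary to (C2).

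Now choose $m$ such that $X_m$ contains the finitely many components of the claim. By (C1), each $X_{m,l}$ lies in a finite union of the other algebraic components. This gives $(\ast\ast)$.

ii) Condition $(\ast\ast)$ passes to subsequences of the filtration, so we may assume that all $X_n$ are seminormal. Then the scheme $E_{m,l} := X_m \cap X_{m,l}$ is reduced. This is well known, but here is the argument. Embed $A := \OO(X_l)$ into the reduced ring $\OO(X_m) \times \OO(X_{m,l})$. A pair $(a, 0)$ lies in $A$ if and only if $a$ is zero on the scheme $E_{m,l}$. Suppose that $a^2$ is zero on $E_{m,l}$ and put $b := (a,0)$. Then $b^2, b^3 \in A$, so there is a $w \in A$ with $w^2 = b^2$ and $w^3 = b^3$. It follows that $(w-b)^3 = 0$. Hence $b = w \in A$, and $a$ is zero on $E_{m,l}$.

Given $n$, choose $m \geq n$ as in $(\ast\ast)$, and then $m' \geq m$ such that all $X_m \cap X_{m',l}$ are finite. For $l \geq m'$ we have $X_{m,l} = X_{m,m'} \cup X_{m',l}$. So the reduced scheme $E_{m,l}$ is the disjoint union of $E_{m,m'}$ and finitely many reduced points. Consequently the scheme $X_n \cap X_{m,l} = X_n \cap E_{m,l}$ is the disjoint union of the fixed finite scheme $X_n \cap E_{m,m'}$ and of reduced points. The lengths of its local rings are therefore bounded independently of $l$. By \eqref{local.eq}, this gives $(\ast)$.
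\end{proof}

The remaining examples show that the hypotheses of Corollaries~\ref{C.cor} and~\ref{D.cor} are needed.

\begin{exa}[Infinitely many curves]
Choose distinct elements $a_{ij} \in k^\ast$ for $1 \leq i < j$. Put $p_1 := 0$, and choose inductively distinct polynomials $p_j \in x^j k[x]$ with $p_j(a_{ij}) = p_i(a_{ij})$ for all $i < j$. Let $C_j \subseteq \AA^2$ be the graph of $p_j$ and let $X_n := C_1 \cup \ldots \cup C_n$. A union of infinitely many $C_j$ meets every $C_i$ in an infinite set, so it is dense in the ind-topology. Hence $Z = X$ in (C2), so that $f|_W = 0$ and the orders of contact are at most $1$. Thus the topologies coincide. But $(\ast)$ fails, because $\nu_x(C_1, C_j) \geq j$.
\end{exa}

\begin{exa}[A filtration that is not seminormal]
Let $x, y, z$ be the coordinates of $\AA^3$ and let $P$ be the plane $z = 0$. For distinct $a_1, a_2, \ldots \in k$ put
\[
	C_j := \{\, (a_j, t, t^j) \mid t \in k \,\} , \qquad
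	X_n := P \cup C_1 \cup \ldots \cup C_n .
\]
Then $(\ast\ast)$ holds, and at every point the local rings of the $X_n$ are eventually constant. The ind-closure of $\bigcup_j C_j$ meets $P$ in the line $y = 0$, and $\nu_y(P, C_j) = j$. So (C2) fails and the topologies differ.
\end{exa}

\begin{exa}[A countable field]
Let $k$ be countable and let $q_1, q_2, \ldots$ be the non-zero elements of $k[x,y]$. Choose inductively curves $D_j \subseteq \AA^2$ that are disjoint from
\[
	V_{\AA^2}(q_1 \cdots q_j) \cup D_1 \cup \ldots \cup D_{j-1} .
\]
For instance, take a component of $V_{\AA^2}(q-1)$, where $q$ is non-constant and vanishes on this set. With $e_1, e_2, \ldots$ the standard basis of $\AA^\infty$, put
\[
	X_n := (\AA^2 \times \{0\}) \cup \bigcup_{j \leq n} (D_j \times k e_j) \subseteq \AA^2 \times \AA^n .
\]
For $l > m \geq n$, the scheme $X_n \cap X_{m,l}$ is the reduced disjoint union of the curves $D_{m+1}, \ldots, D_l$. So $(\ast\ast)$ fails. On the other hand, any $f \in \OO(X)$ either vanishes on all $D_j$, or restricts to some $q_i$ on $\AA^2$ and then has no zero on $D_j$ for $j \geq i$. So $(\ast)$ holds and the topologies coincide.

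The $X_n$ are seminormal if the $D_j$ are smooth, since $\OO(X_n)$ is then an iterated fibre product of normal rings over reduced rings, and the element $w$ in the definition of seminormality is unique in a reduced ring. In characteristic zero we can achieve this by replacing $q - 1$ with $q - c$ for a general $c \in k^\ast$. Finally, $(\ast\ast)$ still fails after extending scalars to an uncountable algebraically closed field, and there the topologies differ by Proposition~\ref{semi.prop}~i). Thus coincidence is not preserved under the extension $\overline{\mathbb Q} \subseteq \mathbb C$.
\end{exa}

\end{document}
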